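\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}

\begin{document}
\title[Focusing fractional NLS]{Scattering and blow-up for the focusing fractional Schr\"odinger equation in the non-radial case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study the focusing fractional Schr\"odinger equation
\begin{equation*}\tag{CP}
\begin{cases}
i\partial_tu-D^\alpha u+|u|^{p-1}u=0,&(t,x)\in\R\times\R^d,\\
u(0)=u_0\in H^s(\R^d),
\end{cases}
\end{equation*}
where $D=\sqrt{-\Delta}$, $1<\alpha<2$ and $s=\alpha/2$. Throughout,
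\begin{equation}\label{H}
p\ge3,\qquad p>1+\frac4d,\qquad s_c:=\frac d2-\frac{\alpha}{p-1}<s .
\end{equation}
Thus $d\le3$, and the equation is mass-supercritical and energy-subcritical. The model case is the cubic equation on $\R^3$ with $3/2<\alpha<2$. Set
\[
M=\int|u|^2,\quad P=\int\xi|\hat u|^2,\quad K=\int|\xi|^\alpha|\hat u|^2,\quad U=\int|u|^{p+1},\quad E=\frac K2-\frac U{p+1}.
\]
The mass $M$, momentum $P$ and energy $E$ are conserved. The Cauchy theory for general data is due to Hong and Sire \cite{HS}, and Section 2 gives the version we need.

Let $Q$ be the ground state of $D^\alpha Q+Q=Q^p$ (see \cite{FLS}). The solution $e^{it}Q$ does not scatter, and one asks whether all solutions below it do. For $\alpha=2$ and $d=p=3$, this was proved by Holmer and Roudenko \cite{HR1} for radial data, and by Duyckaerts, Holmer and Roudenko \cite{DHR} in general. For $\alpha<2$, Sun, Wang, Yao and Zheng \cite{SWYZ} proved scattering below $Q$ for radial data, in a range containing the model case. Radial blow-up was obtained by Boulenger, Himmelsbach and Lenzmann \cite{BHL}, and the radial energy-critical problem was studied in \cite{GSWZ}.

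Two difficulties appear for non-radial data. The Strichartz estimates lose derivatives, and there is no Galilean invariance with which to remove the momentum. We prove (Corollary \ref{final}):

\begin{theorem}\label{T1}
Assume \eqref{H}, and let either $d=3$, or $d=2$ and $p\ge5$. Put $\varsigma=(s-s_c)/s_c$, and let $u_0\in H^s$ satisfy $E(u_0)M(u_0)^\varsigma<E(Q)M(Q)^\varsigma$.
\begin{enumerate}[i)]
\item If $K(u_0)M(u_0)^\varsigma<K(Q)M(Q)^\varsigma$, the solution is global, and there are $u_\pm\in H^s$ with
$\|u(t)-e^{-itD^\alpha}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.
\item If $K(u_0)M(u_0)^\varsigma>K(Q)M(Q)^\varsigma$, then $\|u(t)\|_{H^s}$ is unbounded on both halves of the maximal interval of existence.
\end{enumerate}
\end{theorem}

More generally, we obtain this dichotomy below the travelling wave of least action, for each velocity. The hypothesis on $(d,p)$ says that $(d-1)(p-1)\ge4$. For the other powers the answer depends on $\alpha$.

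\begin{theorem}\label{T2}
Assume \eqref{H}.
\begin{enumerate}[a)]
\item For $d=1,2$ and each $p>1+4/d$, statement i) of Theorem \ref{T1} holds for all $\alpha$ close enough to $2$.
\item For $d=1$ and each $\alpha\in(1,2)$, statement i) holds for all large enough $p$.
\item For $d=1$ and each $p>5$, statement i) is false for all $\alpha$ close enough to $1$. For $d=2$ and $\alpha$ close enough to $1$, it is false for every $p$ allowed by \eqref{H}.
\end{enumerate}
\end{theorem}

We use the concentration-compactness and rigidity method of Kenig and Merle \cite{KM}. The loss of derivatives is handled by proving stability in $L^2$ and interpolating with the energy bound. The main point is to find virial functionals which do not see the motion of the solution and which keep their sign up to the sharp threshold.

For Theorem \ref{T1} we dilate only the directions orthogonal to the momentum, and observe that the action is concave along this dilation. Virial identities orthogonal to the momentum were used by Pausader \cite{P} for the defocusing beam equation, and transverse dilations enter Mari\c s's construction of travelling waves \cite{Ma}. The closest earlier result that we know is the non-radial scattering theorem of Inui, Komada and Nishimura \cite{IKN} for the focusing fourth-order equation with $s_c\ge1/2$. Statement ii) is the analogue of a theorem in \cite{HR2}.

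The transverse argument is not available for Theorem \ref{T2}. There we correct the full virial identity by the motion of the centre of mass (compare \cite{DM} for $\alpha=2$). The correction is controlled by a new estimate, \eqref{flux}, of the mass flux by the square root of the deficit in the Sobolev inequality.

\section{The Cauchy problem}

Write $T(t)=e^{-itD^\alpha}$, $q=p-1$ and $f(u)=|u|^qu$, and fix $\sigma\in(s_c,s)$. By \eqref{H} we can fix $r<\infty$ so large that $qd(1-2/r)>4$ and $d/r<s_c$, and so that the exponent $\rho$ given by $q/r+1/\rho=1/2$ lies in $(2,p+1)$. Let
\[
X(I)=L^q(I;L^r\cap L^\infty).
\]

\begin{lemma}[see \cite{COX}, \cite{HS}]\label{str}
If $i\partial_tw-D^\alpha w+g=0$ on an interval $I\ni0$, then
\[
\|w\|_{X(I)}\le C_0\big(\|w(0)\|_{H^\sigma}+\|g\|_{L^1(I;H^\sigma)}\big).
\]
Moreover $\|T(t)\varphi\|_{X(I)}\le C|I|^c\|\varphi\|_{H^s}$ for some $c>0$.
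\end{lemma}

\begin{proof}
Let $P_N$ be a smooth dyadic projection. The Hessian of $|\xi|^\alpha$ is non-degenerate. By stationary phase and scaling, the kernel of $T(t)P_N^2$ is therefore bounded by $k_N(t)=CN^d(1+N^\alpha|t|)^{-d/2}$.

For $a\in\{r,\infty\}$, this operator maps $L^{a'}$ to $L^a$ with norm at most $Ck_N(t)^{1-2/a}$, a function in $L^{q/2}(\R)$. Young's inequality and the $TT^*$ argument give
\[
\|T(t)P_N\varphi\|_{L^qL^a}\le CN^{s_c-d/a}\|\varphi\|_2 .
\]
Since $0<s_c-d/a<\sigma$, we can sum in $N$. Minkowski's inequality handles $g$. For the last statement, use the same estimate with $q$ slightly increased, and then H\"older's inequality in time.
\end{proof}

We have $|f(z)-f(z')|\le C(|z|^q+|z'|^q)|z-z'|$. Since $0<s<1$, the expression of the $H^s$ norm by differences yields
\begin{equation}\label{nl}
\|f(u)\|_{H^s}\le C\|u\|_\infty^q\|u\|_{H^s},\qquad
\|f(u)-f(w)\|_2\le C(\|u\|^q_\infty+\|w\|^q_\infty)\|u-w\|_2 .
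\end{equation}
A \emph{solution} on $I$ is a function in $C(I;H^s)$ which lies in $X(I')$ for all compact $I'\subset I$ and satisfies Duhamel's formula. Solutions are unique, by \eqref{nl} and Gronwall's lemma.

\begin{theorem}[see \cite{HS}]\label{lwp}
Let $\|\varphi\|_{H^s}\le B$ and $\|T(t)\varphi\|_{X(I)}\le\eta\le\eta_0(B)$. Let $t_0$ be a point of $I$ or an infinite endpoint of $I$. Then
\[
u(t)=T(t)\varphi+i\int_{t_0}^tT(t-t')f(u(t'))\,dt'
\]
has a solution on $I$ with $\|u\|_{L^\infty H^s}\le2B$ and $\|u\|_{X(I)}\le2\eta$.
\end{theorem}

\begin{proof}
The two bounds define a set which is complete for the $L^\infty L^2$ distance. On this set $\|f(u)\|_{L^1H^s}\le C\eta^qB$. As $q>1$, Lemma \ref{str} and \eqref{nl} show that the right side is a contraction of the set into itself when $\eta$ is small.
\end{proof}

\begin{remark}\label{basic}
We shall use the following consequences.
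\begin{enumerate}[i)]
\item The time of existence is bounded below in terms of $\|u_0\|_{H^s}$. Hence a maximal solution which is bounded in $H^s$ for $t\ge0$ exists for all $t\ge0$.
\item Small data give global solutions with $\|u\|_{X(\R)}\le C\|u_0\|_{H^s}$.
\item If $u\in L^\infty(\R;H^s)\cap X(\R)$, then $f(u)\in L^1H^s$. So $T(-t)u(t)$ converges in $H^s$ as $t\to\pm\infty$, that is, $u$ scatters.
\item $M$, $P$ and $E$ are conserved. Indeed $f(u)\in L^1_{loc}H^s$, while $\partial_tu$ and $\nabla u$ belong to $C(I;H^{-s})$, so the usual computations are justified by mollifying in $x$.
\end{enumerate}
\end{remark}

\begin{lemma}[Stability]\label{stab}
For each $B$ there is $\epsilon>0$ with the following property. Let $u$ be a solution on a closed interval $I\ni0$, and let $i\partial_t\tilde u-D^\alpha\tilde u+g=0$ on $I$. Assume that
\begin{gather*}
\|u\|_{L^\infty H^s}+\|\tilde u(0)\|_{H^s}+\|g\|_{L^1H^s}\le B,\\
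\|u(0)-\tilde u(0)\|_2+\|g-f(\tilde u)\|_{L^1L^2}\le\epsilon .
\end{gather*}
Then $\|u\|_{X(I)}\le C_0B+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{str}, $\|\tilde u\|_{X(I)}\le C_0B$. Suppose that $\|u\|_{X(I')}\le C_0B+2$ on an interval $I'$ with $0\in I'\subset I$.

On $I'$, Gronwall's lemma and \eqref{nl} give $\|u-\tilde u\|_{L^\infty L^2}\le C(B)\epsilon$. Hence $\|f(u)-g\|_{L^1L^2}\le C(B)\epsilon$, while $\|f(u)-g\|_{L^1H^s}\le C(B)$. Interpolation and Lemma \ref{str} give
\[
\|u-\tilde u\|_{X(I')}\le C(B)\epsilon^{1-\sigma/s}\le1 .
\]
We conclude by continuity in $I'$.
\end{proof}

\begin{lemma}[Weak limits]\label{weak}
Let $u_n$ be solutions on intervals exhausting $\R$, with $\|u_n(t)\|_{H^s}\le B$ and $u_n(0)\rightharpoonup\varphi$. Then the solution with data $\varphi$ is global and obeys the same bound.
\end{lemma}

\begin{proof}
The $u_n$ are uniformly Lipschitz with values in $H^{-s}$. By Theorem \ref{lwp} they are bounded in $X(I)$ for each compact $I$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^s$ for every $t$, and the convergence is strong in $L^{p+1}_{loc}$. Thus $u$ solves the equation, lies in each $X(I)$, and is bounded by $B$ in $H^s$. It is continuous in $H^s$ by \eqref{nl} and Duhamel's formula.
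\end{proof}

\section{Variational estimates}

Put $\kappa=2/(p+1)$. Call $(\omega,v)\in\R\times\R^d$ \emph{admissible} if $|\xi|^\alpha-v\cdot\xi+\omega>0$ for all $\xi$. For such a pair define
\[
A=K-v\cdot P+\omega M\simeq\|u\|_{H^s}^2,\qquad S=\tfrac12(A-\kappa U).
\]
The action $S$ is conserved. Let $U_*>0$ be the largest constant for which
\begin{equation}\label{sob}
A(u)\ge U_*^{1-\kappa}U(u)^\kappa\qquad\text{for all }u\in H^s.
\end{equation}
Put $\mu=\frac12(1-\kappa)U_*$ and, following \cite{PS},
\[
\W^+_{\omega,v}=\{S<\mu,\ U<U_*\},\qquad\W^-_{\omega,v}=\{S<\mu,\ U>U_*\}.
\]
We usually omit the subscripts. By \eqref{sob}, $A<U_*$ implies $U<U_*$, and $U\le U_*$ implies $U\le A$. Hence
\begin{equation}\label{coer}
S\ge\tfrac12(1-\kappa)A\ge\tfrac12(1-\kappa)U\qquad\text{whenever }U\le U_*.
\end{equation}
In particular $U=U_*$ forces $S\ge\mu$. So $\W^+$ and $\W^-$ are invariant under the flow and relatively closed in $\{S<\mu\}$. On $\W^+$ we have $A\le U_*S/\mu$, so solutions in $\W^+$ are global and bounded in $H^s$.

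We shall also use the elementary bound
\begin{equation}\label{van}
\|u\|_{p+1}\le CN^{-c}\|u\|_{H^s}+C\|u\|_2^\kappa\|P_{\le N}u\|_\infty^{1-\kappa},\qquad N\ge1,
\end{equation}
in which $c>0$ because $s_c<s$.

\begin{lemma}[see also \cite{BLSS}]\label{tw}
There is $Q_{\omega,v}\in H^s$ with $A=U=U_*$, hence $S=\mu$, such that $e^{i\omega t}Q_{\omega,v}(x-vt)$ is a solution. It does not scatter.
\end{lemma}

\begin{proof}
Take an optimizing sequence for \eqref{sob} with $U=1$. By \eqref{van}, after translations it has a weak limit $\varphi\ne0$. The Brezis--Lieb lemma \cite{BL} and \eqref{sob} give $1\ge U(\varphi)^\kappa+(1-U(\varphi))^\kappa$. So $U(\varphi)=1$, and $\varphi$ is an optimizer.

Its multiple with $U=U_*$ solves $(D^\alpha+iv\cdot\nabla+\omega)Q_{\omega,v}=f(Q_{\omega,v})$. By Mikhlin's theorem, the inverse of the linear operator maps $L^a$ to $W^{\alpha,a}$ for $1<a<\infty$. The subcritical bootstrap then shows that $Q_{\omega,v}$ is bounded, so the travelling wave is a solution in our sense. Its $L^{p+1}$ norm is constant, whereas that of a free wave tends to zero.
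\end{proof}

For $v=0$ the optimizer is $Q_{\omega,0}=\omega^{1/(p-1)}Q(\omega^{1/\alpha}\cdot)$, by the variational definition of the ground state.

We now introduce the virial functionals. For an orthogonal projection $\Pi$ of $\R^d$ and $u\ne0$, let
\begin{gather*}
G_\Pi(u)=\alpha\int|\xi|^{\alpha-2}|\Pi\xi|^2|\hat u|^2-(1-\kappa)(\operatorname{tr}\Pi)\,U,\\
F(u)=\alpha\int|\xi|^{\alpha-2}\xi\,|\hat u|^2,\qquad G(u)=G_{\mathrm{Id}}(u)-\frac{P\cdot F}M .
\end{gather*}
These are continuous on $H^s\setminus\{0\}$. The vector $F$ is the total mass flux. Unlike $P$, it is not conserved.

\begin{proposition}\label{trans}
Assume $(d-1)(p-1)\ge4$, and let $(\omega,v)$ be admissible. Let $u\ne0$, and let $\Pi$ have rank $d-1$ with $\Pi P(u)=0$. If $u\in\W^\pm$, then $\pm G_\Pi(u)>0$.
\end{proposition}

\begin{proof}
Let $u_\lambda(x)=\lambda^{(d-1)/4}u(x-\Pi x+\sqrt\lambda\,\Pi x)$. This has the same mass as $u$. It also has the same momentum, because $\Pi P=0$. With $\tau=(d-1)(p-1)/4\ge1$,
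\[
2S(u_\lambda)=\int\big(|\xi-\Pi\xi|^2+\lambda|\Pi\xi|^2\big)^{\alpha/2}|\hat u|^2-v\cdot P+\omega M-\kappa\lambda^\tau U .
\]
Thus $S(u_\lambda)$ is concave in $\lambda$, and its derivative at $\lambda=1$ is $G_\Pi(u)/4$.

Choose $\lambda$ with $\lambda^\tau U=U_*$. Then $S(u_\lambda)\ge\mu$ by \eqref{coer}, and concavity gives
\[
(\lambda-1)G_\Pi(u)\ge4(\mu-S(u))>0 .
\]
Finally, $\lambda>1$ on $\W^+$ and $\lambda<1$ on $\W^-$.
\end{proof}

\begin{proposition}\label{centre}
In cases a) and b) of Theorem \ref{T2}, $G>0$ on $\W^+_{\omega,0}\setminus\{0\}$ for every $\omega>0$.
\end{proposition}

\begin{proof}
By scaling, take $\omega=1$, so that $A=K+M$. Put
\[
\gamma=d(1-\kappa),\qquad\beta=\gamma/\alpha,\qquad a=\gamma/\kappa=d(p-1)/2 .
\]
In case a), $p$ is fixed and $\alpha\to2$. In case b), $\alpha$ is fixed and $\kappa\to0$. All constants below are uniform in these limits.

In both cases $\beta$ stays in a compact subset of $(0,1)$, and $a-2$ and $\gamma+\alpha-2$ are bounded below by positive constants. Also $c\le U_*\le C$. The upper bound follows by testing \eqref{sob} on a Gaussian. The lower bound follows from one fixed embedding $H^{s_0}\subset L^{p+1}$, $s_0<1$, in case a), and from $H^s\subset L^2\cap L^\infty$ in case b).

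Let $u\in\W^+\setminus\{0\}$, so that $|P|\le K+M\le C$. Put
\[
\theta=U/U_*\in(0,1),\qquad\delta=A-U_*\theta^\kappa\ge0,\qquad h(x)=x-1-\log x .
\]
Thus $\delta$ is the deficit in \eqref{sob}. The condition $S<\mu$ and the inequality $\theta^\kappa\ge1+\kappa\log\theta$ give
\begin{equation}\label{def}
A<U_*(1-\kappa+\kappa\theta),\qquad\delta\le\kappa U_*h(\theta).
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{flux}
|F(u)|\le C\sqrt\delta .
\end{equation}
We shall compare $u$ with its modulations. Since $|\xi|^\alpha$ is not $C^2$ at the origin, we first bound the mass at low frequencies.

For $\ell\le1$ let $u_\ell=\mathbf 1_{D\le\ell}u$, so that $\|u_\ell\|_{p+1}\le C\ell^{\gamma/2}\|u_\ell\|_2$. By \eqref{sob} and the triangle inequality,
\[
A(u)-\|u_\ell\|_2^2\ge A(u-u_\ell)\ge U_*^{1-\kappa}\|u-u_\ell\|^2_{p+1}\ge A(u)-\delta-C\ell^{\gamma/2}\|u_\ell\|_2 .
\]
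Therefore $\|u_\ell\|_2^2\le2\delta+C\ell^\gamma$. For $0<|\eta|\le1$, summing over dyadic $\ell$, we obtain
\[
\int\max(|\xi|,|\eta|)^{\alpha-2}|\hat u|^2\le M+C\sum_{|\eta|\le\ell\le1}\ell^{\alpha-2}(\delta+\ell^\gamma)\le C+\frac{C\delta}{|\eta|}.
\]
Next, treating $|\xi|\ge2|\eta|$ and $|\xi|<2|\eta|$ separately, we have
\[
|\xi-\eta|^\alpha\le|\xi|^\alpha-\alpha|\xi|^{\alpha-2}\xi\cdot\eta+C|\eta|^2\max(|\xi|,|\eta|)^{\alpha-2}.
\]
Modulation leaves $U$ unchanged, so \eqref{sob} gives
\[
A(u)-\delta\le A(e^{-i\eta\cdot x}u)\le A(u)-\eta\cdot F+C|\eta|^2+C\delta .
\]
Taking $\eta=cF$, with $c$ small, proves \eqref{flux}.

\emph{Step 2.} Let $\xi_0=P/M$, $y=K(e^{-i\xi_0\cdot x}u)$ and $y_0=\min(y,K)$. We claim that
\begin{equation}\label{y0}
y_0\ge c\,\theta^{\alpha/a},\qquad M\ge c\,\theta^{\kappa/(1-\beta)},\qquad\alpha y_0-\gamma U\ge c\,\theta(1-\theta).
\end{equation}
Put $k=y_0/(\beta U_*)$ and $j=M/((1-\beta)U_*)$. Apply \eqref{sob} to $\lambda^{d\kappa/2}w(\lambda x)$, for $w=u$ and for $w=e^{-i\xi_0\cdot x}u$. This gives $\lambda^{\alpha-\gamma}y_0+\lambda^{-\gamma}M\ge U_*\theta^\kappa$. Minimizing in $\lambda$ and using \eqref{def}, we find
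\[
k^\beta j^{1-\beta}\ge\theta^\kappa,\qquad\beta k+(1-\beta)j<1-\kappa+\kappa\theta .
\]
The first two bounds in \eqref{y0} follow, since $k,j\le C$ and $\kappa/\beta=\alpha/a$.

Taking logarithms and using $\log j\le j-1$, we also get $h(k)<(\alpha/a)h(\theta)$. By convexity of $h$,
\[
(k-\theta)\frac{1-\theta}\theta\ge h(\theta)-h(k)\ge\Big(1-\frac\alpha a\Big)\frac{(1-\theta)^2}2 .
\]
This is the third bound, because $\alpha y_0-\gamma U=\gamma U_*(k-\theta)$.

\emph{Step 3.} Write $G=\Gamma-\gamma U$. Since $\int(\xi-\xi_0)|\hat u|^2=0$,
\[
\Gamma=\alpha\int(\xi-\xi_0)\cdot\big(|\xi|^{\alpha-2}\xi-|\xi_0|^{\alpha-2}\xi_0\big)|\hat u|^2 .
\]
The Hessian of $|\xi|^\alpha$ is at least $\alpha(\alpha-1)|\xi|^{\alpha-2}$. Also $|\xi_0|^\alpha M\le K$ by Jensen's inequality. So H\"older's inequality gives
\begin{equation}\label{Gam}
\frac{\Gamma}{\alpha(\alpha-1)}\ge\int\frac{|\xi-\xi_0|^2}{(|\xi|+|\xi_0|)^{2-\alpha}}|\hat u|^2\ge y^{2/\alpha}(4K)^{1-2/\alpha}.
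\end{equation}
With \eqref{y0}, this yields $G\ge c\,\theta^{2/a}-C\theta$. As $a-2$ is bounded below, there is a uniform $\theta_0>0$ such that $G>0$ when $\theta\le\theta_0$.

\emph{Step 4.} Let $\theta\ge\theta_0$. Then $y_0,M\ge c$. By \eqref{def} and \eqref{flux}, $|F|\le C\sqrt\kappa\,(1-\theta)$. Since $K\ge y_0$, \eqref{y0} gives
\begin{equation}\label{near}
G\ge(1-\theta)\big(c-C\sqrt\kappa\,|P|\big).
\end{equation}
In case b) this is positive for large $p$.

In case a), let $o(1)$ denote quantities which tend to zero as $\alpha\to2$, uniformly in $u$. We have $\big||\xi|^{\alpha-1}-|\xi|\big|\le o(1)(1+|\xi|^\alpha)$, and hence
\[
|P|\le|F|+o(1)\le C(1-\theta)+o(1).
\]
So there is a fixed $\theta_1<1$ such that \eqref{near} is positive when $\theta\ge\theta_1$ and $\alpha$ is close to $2$. For $\theta_0\le\theta\le\theta_1$, \eqref{Gam} gives $\Gamma\ge\alpha y_0-o(1)$. Then $G\ge c(1-\theta_1)-o(1)>0$ by \eqref{y0}.
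\end{proof}

The next result gives Theorem \ref{T2} c). It reflects the existence of small travelling waves for the half-wave equation (see \cite{BGLV}).

\begin{proposition}\label{small}
Let $\nu=\alpha-1$ and $e=(1,0,\dots,0)$. In case c) of Theorem \ref{T2}, the profile $Q_{2\nu,\alpha e}$ satisfies the hypotheses of statement i) of Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Let $b(\xi)=|\xi|^\alpha-\alpha\xi_1+2\nu$. By Taylor's formula at $e$,
\[
b(\xi)\ge\nu+\tfrac12\alpha\nu|\xi-e|^2(1+|\xi|)^{\alpha-2}\ge c\nu(1+|\xi|^\alpha).
\]
So $(2\nu,\alpha e)$ is admissible. Writing $\xi=(\xi_1,\xi')$, we also have $b\le C\nu$ when $1/2\le\xi_1\le2$ and $|\xi'|\le\sqrt\nu$.

Test \eqref{sob} on $g(x_1,\sqrt\nu x')$, where $\hat g$ is a fixed bump function supported in $\{1/2\le\xi_1\le2,\ |\xi'|\le1\}$. This gives $U_*\le C\nu^{\frac{p+1}{p-1}-\frac{d-1}2}$, and so
\[
(K+M)(Q_{2\nu,\alpha e})\le C\nu^{-1}U_*\le C\nu^{\frac2{p-1}-\frac{d-1}2}.
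\]
This tends to zero with $\nu$. For $d=2$ it does so uniformly in $p$, because \eqref{H} forces $3<p<4$ when $\alpha\le6/5$.

On the other hand, the constant $U_*$ of the pair $(1,0)$ is bounded below. Indeed, the constants in $H^{1/2}(\R)\subset L^{p+1}$ and in $\dot H^s(\R^2)\subset L^{2/(1-s)}$, $1/2\le s\le3/5$, are uniform. Hence $\varphi=Q_{2\nu,\alpha e}$ satisfies $K(\varphi)+M(\varphi)<2\mu=2E(Q)+M(Q)$ for small $\nu$, where $\mu$ refers to the pair $(1,0)$.

The Pohozaev identities for $Q$ give $M(Q)=2\varsigma E(Q)$. Maximizing $KM^\varsigma$ under the constraint on $K+M$, we obtain
\[
K(\varphi)M(\varphi)^\varsigma<2E(Q)M(Q)^\varsigma .
\]
Since $2E<K$ on non-zero functions, both hypotheses follow.
\end{proof}

\section{Construction and compactness of critical elements}

In this section $(\omega,v)$ is any admissible pair, and only \eqref{H} is assumed.

\begin{defn}\label{cpt}
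A non-zero global solution is \emph{compact} if there is $x:\R\to\R^d$ such that $\{u(t,\cdot+x(t)):t\in\R\}$ is precompact in $H^s$.
\end{defn}

It suffices that every sequence $u(t_n)$ have a subsequence which converges after translations. Indeed, one then chooses $x(t)$ so that $\int_{|x-x(t)|\le1}|u(t)|^2$ is at least half of its largest possible value. The translations stay at bounded distance from $x(t_n)$, because the limits are non-zero.

\begin{proposition}\label{crit+}
For $S_0<\mu$ let
\[
L(S_0)=\sup\{\|u\|_{X(\R)}:u(0)\in\W^+,\ S(u)\le S_0\}.
\]
If $L(S_0)=\infty$ for some $S_0<\mu$, then $\W^+$ contains a compact solution.
\end{proposition}

\begin{proposition}\label{crit-}
If some solution in $\W^-$ is bounded in $H^s$ on one half of its maximal interval, then $\W^-$ contains a compact solution.
\end{proposition}

Both rest on a profile decomposition of the type introduced in \cite{BG}, \cite{K}.

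\begin{lemma}\label{prof}
Let $\varphi_n$ be bounded in $H^s$. Along a subsequence, for every $J$,
\[
\varphi_n=\sum_{j\le J}\psi^j_n+w^J_n,\qquad\psi_n^j=T(t^j_n)\psi^j(\cdot-x_n^j).
\]
For each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\infty$. For distinct non-zero profiles, $|t^j_n-t^k_n|+|x^j_n-x^k_n|\to\infty$. For $H=A$, $U$ or $S$,
\begin{equation}\label{dec}
H(\varphi_n)=\sum_{j\le J}H(\psi_n^j)+H(w_n^J)+o(1)\qquad(n\to\infty).
\end{equation}
Finally, $\lim_J\limsup_n\|T(t)w_n^J\|_{L^\infty_tL^{p+1}_x}=0$.
\end{lemma}

\begin{proof}
Start with $w_n^0=\varphi_n$. Let $\Omega_J$ be the supremum of $A(\psi)$ over all weak limit points $\psi$ of sequences $T(-t_n)w_n^J(\cdot+x_n)$. Choose such a limit $\psi^{J+1}$ with $A(\psi^{J+1})\ge\Omega_J/2$, and subtract the corresponding term. Bounded times can be replaced by $0$.

The operators used here are unitary for $A$. This gives \eqref{dec} for $A$, and hence $\Omega_J\to0$. They tend weakly to zero when $|t_n|+|x_n|\to\infty$. By induction, a profile whose parameters stayed at bounded distance from those of an earlier one would therefore vanish.

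For $U$, \eqref{dec} follows step by step. We use the Brezis--Lieb lemma if $t_n^j\equiv0$, and the fact that $\|\psi_n^j\|_{p+1}\to0$ otherwise. Lastly,
\[
\limsup_n\|P_{\le N}T(t)w_n^J\|_{L^\infty_{t,x}}\le C_N\Omega_J^{1/2},
\]
and \eqref{van} gives the final statement.
\end{proof}

Under the hypothesis of Proposition \ref{crit+}, let $S_C=\sup\{S_0:L(S_0)<\infty\}$. By \eqref{coer} and Remark \ref{basic} ii), $0<S_C<\mu$.

\begin{lemma}\label{ps}
Let $u_n$ be solutions in $\W^+$ with $\limsup S(u_n)\le S_C$. Assume that $\|u_n\|_{X(\R_+)}$ and $\|u_n\|_{X(\R_-)}$ both tend to infinity. Then a subsequence of $u_n(0)$ converges in $H^s$ after translations.
\end{lemma}

\begin{proof}
Decompose $u_n(0)$ by Lemma \ref{prof}. Since $\limsup A(u_n(0))<U_*$, each piece has $A<U_*$ for large $n$, and \eqref{coer} applies to it.

By Theorem \ref{lwp} there are solutions $V^j$ with $\|V^j(t_n^j)-T(t_n^j)\psi^j\|_{H^s}\to0$. By \eqref{dec},
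\begin{equation}\label{sum}
\sum_{j\le J}S(V^j)+\limsup_nS(w_n^J)\le S_C,
\end{equation}
and all the terms are non-negative. So each $V^j$ lies in $\W^+$ and is global.

Suppose first that every $V^j$ belongs to $X(\R)$. Since $\sum_j\|\psi^j\|^2_{H^s}<\infty$, small data theory and \eqref{nl} give $\sum_j\|f(V^j)\|_{L^1H^s}<\infty$. Put
\[
V_n^j=V^j(t+t^j_n,x-x_n^j),\qquad V_n=\sum_{j\le J}V_n^j,\qquad W_n=T(t)w_n^J .
\]
We apply Lemma \ref{stab} with $\tilde u=V_n+W_n$ and $g=\sum_{j\le J}f(V_n^j)$. We have $\tilde u(0)-u_n(0)\to0$ in $H^s$. So the first hypothesis of that lemma holds for large $n$, with $B$ independent of $J$. By Lemma \ref{str}, $V_n$ and $W_n$ are also bounded in $X(\R)$, for large $n$, independently of $J$.

It remains to estimate $g-f(\tilde u)$. First,
\[
\|f(V_n+W_n)-f(V_n)\|_{L^1L^2}\le C\big(\|V_n\|_{L^qL^r}+\|W_n\|_{L^qL^r}\big)^q\|W_n\|_{L^\infty L^\rho}.
\]
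As $2<\rho<p+1$, this is small if $J$, and then $n$, are large. Second,
\[
|f(V_n)-g|\le C_J\sum_{j\ne k}|V^j_n|^q|V_n^k| .
\]
Since $V^k$ scatters, $\{T(-t)V^k(t):t\in\R\}$ is precompact in $H^s$. Hence, for fixed $t$, the function $V^k(t+t^k_n-t^j_n,\cdot+x_n^j-x_n^k)$ tends weakly to zero in $H^s$. It therefore tends to zero in $L^2_{loc}$, and it is bounded in $L^2\cap L^\rho$.

For almost every $t$ we have $|V^j(t)|^q\in L^{r/q}\cap L^\infty$. So the product of these two functions tends to zero in $L^2$, with norm at most $C\|V^j(t)\|_\infty^q$. By dominated convergence, $\|f(V_n)-g\|_{L^1L^2}\to0$. Lemma \ref{stab} now bounds $\|u_n\|_{X(\R)}$, which is a contradiction.

Thus some $V^j$ is not in $X(\R)$, and then $S(V^j)\ge S_C$. By \eqref{sum} and \eqref{coer}, the other profiles vanish and $u_n(0)-\psi_n^j\to0$ in $H^s$. If $t_n^j\to\pm\infty$, then $\|T(t)u_n(0)\|_{X(\R_\pm)}\to0$, and Theorem \ref{lwp} contradicts our hypothesis. Hence $t_n^j\equiv0$.
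\end{proof}

\begin{proof}[Proof of Proposition \ref{crit+}]
Choose $u_n$ in $\W^+$ with $S(u_n)\le S_C+1/n$ and $\|u_n\|_{X(\R)}\to\infty$. After translations in time, Lemma \ref{ps} applies. Let $u_C$ be the solution whose data is the resulting limit. It lies in $\W^+$, and $S(u_C)\le S_C$.

Both norms $\|u_C\|_{X(\R_\pm)}$ are infinite. Otherwise Lemma \ref{stab}, with $\tilde u=u_C$, would bound the corresponding norm of $u_n$. So Lemma \ref{ps} applies to $u_C(t_n+\cdot)$ for every sequence $t_n$, and $u_C$ is compact.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit-}]
Let $u$ be the given solution, with, say, $\|u(t)\|_{H^s}\le B$ for $t\ge0$. Put $S_0=\max(S(u),0)<\mu$.

We first claim that every bounded sequence $\varphi_n$ in $\{S\le S_0,\ U>U_*\}$ has, after translations, a weak limit point in the same set. Apply Lemma \ref{prof}. The profiles with $|t^j_n|\to\infty$, and the remainder for large $J$, have small $U$. Their action is thus non-negative, by \eqref{coer}. Summing over the profiles with $t_n^j\equiv0$, we get
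\[
\sum S(\psi^j)\le S_0,\qquad\sum U(\psi^j)\ge U_* .
\]
If one of them has $S<0$, then it has $U>U_*$ by \eqref{coer}, and we are done. Otherwise all of them have $0\le S\le S_0$. If all had $U\le U_*$, then \eqref{coer} would give $S_0\ge\mu$. The claim follows.

Let $\mathcal C$ be the set of $\varphi$ with $S(\varphi)\le S_0$ and $U(\varphi)>U_*$ whose solution is global and bounded by $B$ in $H^s$. This set is invariant under the flow. By the claim and Lemma \ref{weak}, applied to $u(n+\cdot)$, it is not empty. For the same reasons, every sequence in $\mathcal C$ has, after translations, a weak limit point in $\mathcal C$.

Hence the mass attains its minimum on $\mathcal C$. Let $\mathcal C_0$ be the set of minimizers. For sequences in $\mathcal C_0$ the convergence is strong in $L^2$, and so in $L^{p+1}$. Therefore $S$ attains its minimum on $\mathcal C_0$. For sequences of these last minimizers $A$ converges as well, so the convergence is strong in $H^s$. Since $M$ and $S$ are conserved, any such minimizer generates a compact solution.
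\end{proof}

\section{Rigidity}

\begin{theorem}\label{rig}
Assume \eqref{H}.
\begin{enumerate}[i)]
\item If $(d-1)(p-1)\ge4$ and $(\omega,v)$ is admissible, no compact solution has $S<\mu$.
\item In cases a) and b) of Theorem \ref{T2}, no compact solution lies in $\W^+_{\omega,0}$.
\end{enumerate}
\end{theorem}

Let $u$ be a compact solution. We may assume that $x(t)$ is Lipschitz. Indeed, $u$ is bounded in $H^s$ and Lipschitz in $H^{-s}$, so $\|u(t)-u(t')\|_2\le C|t-t'|^{1/2}$. Almost all of the mass lies within a fixed distance of $x(t)$. Hence there is $t_1>0$ such that $|x(t)-x(t')|\le C$ for $|t-t'|\le t_1$. We replace $x(t)$ by its linear interpolation on $t_1\mathbb Z$.

Put $w(t)=u(t,\cdot+x(t))$. Fix $b\in C_0^\infty(\R^d;\R^d)$ with $b(x)=x$ near $0$, and an orthogonal projection $\Pi$. For $R\ge1$ let
\[
Y_R(t)=\int Rb(x/R)|w|^2\,dx,\qquad Z_R(t)=\operatorname{Im}\int\overline w\,R\,\Pi b(x/R)\cdot\nabla w\,dx .
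\]
The second integral is a pairing of $H^{1/2}$ with $H^{-1/2}$. For fixed $R$, both functions are bounded on $\R$.

\begin{lemma}\label{vir}
$Y_R$ and $Z_R$ are locally absolutely continuous. As $R\to\infty$, uniformly for almost every $t$,
\[
Y_R'=F(w)-Mx'(t)+o(1),\qquad Z_R'=G_\Pi(w)-x'(t)\cdot\Pi P+o(1).
\]
\end{lemma}

\begin{proof}
Let $g\in C_0^\infty$, and let $\Phi(\xi,\eta)$ be continuous with $|\Phi|\le C(1+|\xi|+|\eta|)^\alpha$. Define
\[
B_R[g,\Phi](w)=(2\pi)^{-d/2}\iint R^d\hat g(R(\xi-\eta))\,\Phi(\xi,\eta)\,\hat w(\eta)\overline{\hat w(\xi)}\,d\xi\,d\eta .
\]
Put $\zeta=\xi-\eta$. Then $|\Phi|\le C\langle\zeta\rangle^s\langle\xi\rangle^s\langle\eta\rangle^s$. For fixed $\zeta$, the integral of $\Phi\hat w(\eta)\overline{\hat w(\xi)}$ in $\eta$ is therefore at most $C\langle\zeta\rangle^s\|w\|_{H^s}^2$ in modulus, and it is continuous in $\zeta$. So the forms $B_R$ are uniformly bounded on $H^s$, and
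\begin{equation}\label{lim}
B_R[g,\Phi](w)\to g(0)\int\Phi(\xi,\xi)|\hat w|^2\,d\xi\qquad(R\to\infty),
\end{equation}
uniformly on compact subsets of $H^s$.

With $\pi=\Pi(\xi+\eta)/2$, we have $Y_{R,j}=RB_R[b_j,1]$ and $Z_R=R\sum_jB_R[b_j,\pi_j]$. Now $\partial_tw=-iD^\alpha w+x'\cdot\nabla w+if(w)$. Under the linear part, the time derivative of $\hat w(\eta)\overline{\hat w(\xi)}$ is this product multiplied by $i(\xi-\eta)\cdot(V-x')$. Here $V(\xi,\eta)$ is the mean of $\nabla|\cdot|^\alpha$ over the segment $[\eta,\xi]$.

The non-linear part contributes nothing to $Y_R'$. With $\mathbf b=R\Pi b(\cdot/R)$, its contribution to $Z_R'$ is
\[
-2\operatorname{Re}\big\langle f(w),\mathbf b\cdot\nabla w+\tfrac12(\operatorname{div}\mathbf b)w\big\rangle=-(1-\kappa)\int(\operatorname{div}\mathbf b)|w|^{p+1}.
\]
This identity holds for $w\in H^s\cap L^\infty$, by mollification and \eqref{nl}. Altogether,
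\begin{align*}
Y_{R,j}'&=\sum_kB_R[\partial_kb_j,V_k-x_k'],\\
Z_R'&=\sum_{j,k}B_R[\partial_kb_j,(V_k-x_k')\pi_j]-(1-\kappa)\int(\operatorname{div}\Pi b)(x/R)|w|^{p+1}.
\end{align*}
The integrated forms of these identities are justified by Fubini's theorem, since all the symbols have the growth allowed above and $f(w)\in L^1_{loc}H^s$. We have $\partial_kb_j(0)=\delta_{jk}$, and $x'$ is bounded. The lemma now follows from \eqref{lim} and the precompactness of $\{w(t)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rig}]
Let $\mathcal K$ be the closure of $\{w(t)\}$. The quantities $S$, $M>0$ and $P$ are constant on $\mathcal K$. So $\mathcal K$ does not contain $0$, and it lies in the same set $\W^\pm$ as $u$.

For i), take $\Pi$ of rank $d-1$ with $\Pi P=0$. By Proposition \ref{trans} and compactness, $\pm G_\Pi\ge c>0$ on $\mathcal K$. Lemma \ref{vir} gives $\pm Z_R'\ge c/2$ for a large fixed $R$. This is impossible, since $Z_R$ is bounded.

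For ii), take $\Pi=\mathrm{Id}$. By Proposition \ref{centre} and compactness, $G\ge c>0$ on $\mathcal K$. The terms containing $x'(t)$ cancel in the combination
\[
\frac d{dt}\Big(Z_R-\frac{P\cdot Y_R}M\Big)=G(w)+o(1).
\]
For large fixed $R$ the right side is at least $c/2$, and we reach the same contradiction.
\end{proof}

\begin{corollary}\label{final}
Assume \eqref{H} and $(d-1)(p-1)\ge4$, and let $(\omega,v)$ be admissible.
\begin{enumerate}[i)]
\item Every solution in $\W^+_{\omega,v}$ is global and scatters in $H^s$ in both time directions. Its $X(\R)$ norm is bounded in terms of $\omega$, $v$ and $\mu-S(u)$.
\item Every solution in $\W^-_{\omega,v}$ is unbounded in $H^s$ on both halves of its maximal interval.
\end{enumerate}
Statement i) also holds for $v=0$ in cases a) and b) of Theorem \ref{T2}. Theorems \ref{T1} and \ref{T2} follow.
\end{corollary}

\begin{proof}
Combine Theorem \ref{rig} with Propositions \ref{crit+} and \ref{crit-} and Remark \ref{basic} iii).

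Given $u_0\ne0$, choose $\omega>0$ with $M(Q_{\omega,0})=M(u_0)$. This is possible because $M(Q_{\omega,0})=\omega^{-s_c/s}M(Q)$. The products $EM^\varsigma$ and $KM^\varsigma$ are invariant under scaling. So the hypothesis on the energy in Theorem \ref{T1} becomes $S(u_0)<\mu$ for the pair $(\omega,0)$. The hypotheses of i) and ii) become $A(u_0)<U_*$ and $A(u_0)>U_*$. Thus $u_0\in\W^+_{\omega,0}$ in the first case, and $u_0\in\W^-_{\omega,0}$ in the second.

This proves Theorem \ref{T1} and Theorem \ref{T2} a), b). Part c) follows from Proposition \ref{small} and Lemma \ref{tw}.
\end{proof}

\begin{remark}
The level $\mu$ in Corollary \ref{final} is optimal for every admissible $(\omega,v)$. The travelling wave of Lemma \ref{tw} has $S=\mu$, is bounded in $H^s$, and does not scatter.
\end{remark}

\begin{remark}
We do not decide whether the blow-up in Theorem \ref{T1} ii) occurs in finite time. When $(d-1)(p-1)<4$, we do not locate the values of $\alpha$ which separate the positive and negative parts of Theorem \ref{T2}.
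\end{remark}

\begin{thebibliography}{99}
\bibitem{BG} H. Bahouri, P. G\'erard, High frequency approximation of solutions to critical nonlinear wave equations, Amer. J. Math. 121 (1999).
\bibitem{BGLV} J. Bellazzini, V. Georgiev, E. Lenzmann, N. Visciglia, On traveling solitary waves and absence of small data scattering for nonlinear half-wave equations, Comm. Math. Phys. 372 (2019).
\bibitem{BHL} T. Boulenger, D. Himmelsbach, E. Lenzmann, Blowup for fractional NLS, J. Funct. Anal. 271 (2016).
\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).
\bibitem{BLSS} L. Bugiera, E. Lenzmann, A. Schikorra, J. Sok, On symmetry of traveling solitary waves for dispersion generalized NLS, Nonlinearity 33 (2020).
\bibitem{COX} Y. Cho, T. Ozawa, S. Xia, Remarks on some dispersive estimates, Commun. Pure Appl. Anal. 10 (2011).
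\bibitem{DM} B. Dodson, J. Murphy, A new proof of scattering below the ground state for the non-radial focusing NLS, Math. Res. Lett. 25 (2018).
\bibitem{DHR} T. Duyckaerts, J. Holmer, S. Roudenko, Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation, Math. Res. Lett. 15 (2008).
\bibitem{FLS} R. Frank, E. Lenzmann, L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. 69 (2016).
\bibitem{GSWZ} Z. Guo, Y. Sire, Y. Wang, L. Zhao, On the energy-critical fractional Schr\"odinger equation in the radial case, Dyn. Partial Differ. Equ. 15 (2018).
\bibitem{HR1} J. Holmer, S. Roudenko, A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation, Comm. Math. Phys. 282 (2008).
\bibitem{HR2} J. Holmer, S. Roudenko, Divergence of infinite-variance nonradial solutions to the 3D NLS equation, Comm. Partial Differential Equations 35 (2010).
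\bibitem{HS} Y. Hong, Y. Sire, On fractional Schr\"odinger equations in Sobolev spaces, Commun. Pure Appl. Anal. 14 (2015).
\bibitem{IKN} T. Inui, K. Komada, K. Nishimura, Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity, arXiv:2610.05802.
\bibitem{KM} C. E. Kenig, F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, Invent. Math. 166 (2006).
\bibitem{K} S. Keraani, On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations, J. Differential Equations 175 (2001).
\bibitem{Ma} M. Mari\c s, Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, Ann. of Math. 178 (2013).
\bibitem{P} B. Pausader, Scattering for the defocusing beam equation in low dimensions, Indiana Univ. Math. J. 59 (2010).
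\bibitem{PS} L. E. Payne, D. H. Sattinger, Saddle points and instability of nonlinear hyperbolic equations, Israel J. Math. 22 (1975).
\bibitem{SWYZ} C. Sun, H. Wang, X. Yao, J. Zheng, Scattering below ground state of focusing fractional nonlinear Schr\"odinger equation with radial data, Discrete Contin. Dyn. Syst. 38 (2018).
\end{thebibliography}
\end{document}
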